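\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\head}[1]{\par\medskip\underline{#1}.\ }

\begin{document}

\title{Common $\eta(N)$-metrics and quadratic Hamiltonians in the deformed Heisenberg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the oscillator realization of the algebra $pXP-qPX=\ii$, the position and momentum operators are known to be $\eta(N)$-pseudo-Hermitian, with two different functions $\eta$ of the number operator $N$. We pass from this pair to polynomials in $X,P$ of arbitrary degree, and determine all $\eta(N)$ for which two non-commuting polynomials are simultaneously pseudo-Hermitian. Such metrics exist, obey one explicit formula, and are all indefinite. Hence the polynomial observables of any positive $\eta(N)$ commute. We also classify the $\eta(N)$-pseudo-Hermitian Hamiltonians of Swanson type and find their metrics and exact spectra. Among them is $\frac12(X^2+P^2)$, whose spectrum is an imaginary segment. The results extend to the two-sided $(p,q,\mu)$-deformed algebra containing this Hamiltonian, with constant $\mu$.
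\end{abstract}

\section{Introduction}

A non-Hermitian operator can represent an observable once the inner product is changed by a suitable metric $\eta$, see \cite{SGH,Mostafa}. A quantum system needs several observables, and they have to share one metric. That this requirement is restrictive has been stressed in \cite{Zn1,Zn2}.

Deformations of the Heisenberg algebra (HA) provide a natural setting for the question. Following Chung and Klimyk \cite{ChK}, Gavrilik and Kachurik \cite{GK1} realized the $(p,q)$- and $(p,q,\mu)$-deformed HA through deformed oscillator algebras (DOA). In \cite{GK2} they showed that $X$ and $P$ are then pseudo-Hermitian with metrics $\eta_X(N)$, $\eta_P(N)$, and that these two metrics are not proportional if $p\ne q$. Further realizations were given in \cite{GK3}. The operator $\frac12(X^2+P^2)$ was set aside in \cite{GK2,GK4} as not being pseudo-Hermitian, and Hamiltonians dressed by powers of $\eta_X,\eta_P$ were studied instead.

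On the algebraic side, Tsujimoto, Vinet and Zhedanov \cite{TVZ} classified the tridiagonal solutions of $AB-qBA=1$, which had appeared in \cite{USW}. They related $A$ and $B$ to big $q$-Jacobi polynomials, and their linear combinations to Askey--Wilson polynomials. Conjugation rules are not considered there.

These works leave open whether the mismatch of $\eta_X$ and $\eta_P$ can be cured by choosing other observables in the same algebra. The goal of this paper is to settle that question, for all polynomials in $X,P$ and all functions $\eta(N)$. The answer is Theorem~1. Theorems~2 and~3 then give the metrics and spectra of all quadratic Hamiltonians of Swanson type, with $\eta_X$ and $\eta_P$ as two special cases.

The plan is as follows. Section~2 recalls the realization, and Sec.~3 rewrites it through difference operators. In Sec.~4 we construct metrics shared by non-commuting observables, and in Sec.~5 we prove that there are no others. Quadratic Hamiltonians are treated in Secs.~6 and~7, and the two-sided algebra in Sec.~8. We close with a discussion.

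\section{The $p,q$-deformed HA and its realization by a DOA}

Let $\hbar=1$, $p>q>0$ and $Q=q/p$. The relation
\begin{equation}\label{HA}
pXP-qPX=\ii
\end{equation}
is satisfied \cite{GK1} by
\begin{equation}\label{XP}
X=\frac1{\sqrt2}\bigl(Q^{2N}a^++Q^Na^-\bigr),\qquad
P=\frac{\ii}{\sqrt2}\bigl(Q^Na^+-Q^{2N}a^-\bigr).
\end{equation}
Here $N|n\rangle=n|n\rangle$ for $n\ge0$, $a^+|n\rangle=\sqrt{\phi(n+1)}\,|n+1\rangle$, $a^-=(a^+)^\dagger$, and
\[
\phi(n)=\frac{2Q^{-n}(1-Q^n)(1+Q^{1-n})}{(p-q)(1+Q^{2n-2})(1+Q^{2n})}.
\]
Until Sec.~7 all operators are band matrices acting on finite combinations of the $|n\rangle$.

It is convenient to use $\sX=\sqrt{p-q}\,X$ and $\sP=\sqrt{p-q}\,P$, for which $\sX\sP-Q\sP\sX=\ii(1-Q)$. Their nonzero matrix elements obey $\sX_{n,n-1}=Q^{n+1}\sX_{n-1,n}$ and
\begin{equation}\label{ratio}
\sP_{n,n-1}=\ii Q^{-n}\sX_{n,n-1},\qquad \sP_{n,n+1}=-\ii Q^{n}\sX_{n,n+1},
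\end{equation}
\begin{equation}\label{u}
u_n\equiv\sX_{n,n-1}\sX_{n-1,n}=\frac{Q^n(1-Q^n)(1+Q^{n-1})}{(1+Q^{2n-2})(1+Q^{2n})}.
\end{equation}

By a {\it metric} we mean any real function $\eta(n)$ without zeros. No regularity in $n$ is assumed. As in \cite{GK2}, an operator $T$ is {\it $\eta(N)$-pseudo-Hermitian} if
\begin{equation}\label{def}
T^\dagger=\eta^{-1}(N)\,T\,\eta(N),
\end{equation}
that is, if $T$ is symmetric for the form $\langle\psi|\eta^{-1}(N)|\psi'\rangle$. The metrics found in \cite{GK2} are
\[
\eta_X(N)=Q^{N(N+3)/2},\qquad \eta_P(N)=Q^{N(3-N)/2}.
\]

We denote by $W$ the algebra of complex polynomials in $X,P$, and by $W_d$ the span of $\sX^j\sP^k$ with $j+k\le d$. The monomials of even and odd degree span $W^+$ and $W^-$, which respectively preserve and reverse the parity of $n$.

\head{Remark 1}
For tridiagonal matrices with zero diagonal, (\ref{HA}) and (\ref{ratio}) determine $u_n$ recursively. They therefore fix $X,P$ up to a diagonal similarity $G(N)$, which multiplies every metric by $|G(N)|^2$. Up to this positive factor, our results hold for all four realizations $\tilde{\bf A}$--$\tilde{\bf D}$ of \cite{GK3}. They also cover $q>p>0$, since the substitution $(X,P,p,q)\to(P,-X,q,p)$ preserves (\ref{HA}) and (\ref{ratio}). The modified conjugation rules for $a^\pm$ in \cite{GK2} likewise multiply all metrics by one common factor.

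\section{Position and momentum as difference operators}

Put $z=Q^n$ and $(S\psi)(z)=\psi(Qz)$. By (\ref{ratio}) and (\ref{u}), a rescaling of the basis vectors gives
\begin{equation}\label{diff}
\sX=\frac{\ii}{1+z^2}\bigl[(1+z)S-z(1-z)S^{-1}\bigr],\quad
\sP=\frac{1}{1+z^2}\bigl[z(1+z)S+(1-z)S^{-1}\bigr].
\end{equation}
The rescaling does not affect functions of $N$, and $\dagger$ will always refer to the original basis. Each $T\in W_d$ becomes $\sum_{|k|\le d}T_k(z)S^k$. The rational functions $T_k$ are determined by $T_{n,n+k}=T_k(Q^n)$. We also put
\[
Z=z^{-1}-z=Q^{-N}-Q^N .
\]

The next lemma gives residue conditions of a kind familiar for Hecke algebras and symmetric difference operators \cite{GKV,Rains}.

\head{Lemma}
{\it Let $T\in W_d$.

{\rm(a)} There is a polynomial $\pi_T$ of degree at most $d$ such that
\begin{equation}\label{top}
T_d(z)=\pi_T(z)\prod_{j=0}^{d-1}\frac{1+Q^jz}{1+Q^{2j}z^2},
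\end{equation}
and $\pi_T=0$ only if $T\in W_{d-1}$. The algebra $W$ has no zero divisors.

{\rm(b)} $T_{-k}(z)=T_k(-1/z)$.

{\rm(c)} If $k\ne l$ and $|k|,|l|\le d$, then $T_k+T_l$ is regular at $z=\pm\ii Q^{-(k+l)/2}$.}

\medskip
{\it Proof.} (a) For $T=\sX^{d-j}\sP^j$, Eq.~(\ref{top}) holds with $\pi_T$ a nonzero multiple of $z^j$. There are no zero divisors because the coefficient of the highest power of $S$ in a product is a product of nonzero rational functions.

(b) The reflection $\psi(z)\to\psi(-1/z)$ interchanges $S$ and $S^{-1}$. It commutes with both operators (\ref{diff}), hence with $T$.

(c) The reflection-invariant Laurent polynomials are the polynomials in $Z$. For such a $\psi$ we have $\psi(Qz)=\psi(z/Q)$ at $z=\pm\ii$. In each bracket of (\ref{diff}) the coefficients add up to $1+z^2$, so $\sX\psi$ and $\sP\psi$ have no poles at $\pm\ii$. Thus $W$ preserves the polynomials in $Z$.

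Let $z_0=\pm\ii Q^{-(k+l)/2}$. Now $Z(z)=Z(z')$ only if $z'=z$ or $zz'=-1$. So $Z(Q^mz_0)$ takes one value $Z_*$ at $m=k,l$, and differs from $Z_*$ at all other $m$. Let $M$ exceed the order of every pole of the $T_m$. Choose a polynomial $f$ such that $f-1$ vanishes to order $M$ at $Z_*$, and $f$ vanishes to order $M$ at the other values $Z(Q^mz_0)$, $|m|\le d$. For $\psi=f(Z)$, both $T\psi$ and $T\psi-T_k-T_l$ are regular at $z_0$. \hfill$\square$

\section{Metrics shared by non-commuting observables}

Define the antilinear, order-reversing map
\[
\theta(T)=\zeta\,T^\dagger\zeta^{-1},\qquad \zeta=\ii^NQ^{3N/2}=\ii^N\sqrt{\eta_X\eta_P}.
\]
Since $\zeta a^\pm\zeta^{-1}=(\ii Q^{3/2})^{\pm1}a^\pm$, Eq.~(\ref{XP}) gives
\begin{equation}\label{theta}
\theta(X)=Q^{1/2}P,\qquad \theta(P)=-Q^{-1/2}X .
\end{equation}
Hence $\theta(W)=W$.

For any metric put $D=\eta(N)\zeta^{-1}$ and $T^\ddagger=\eta T^\dagger\eta^{-1}=D\,\theta(T)D^{-1}$. The map $\ddagger$ is an involution, and (\ref{def}) reads $T^\ddagger=T$. So the $\eta(N)$-pseudo-Hermitian elements of $W$ span, over $\mathbb C$, the algebra
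\begin{equation}\label{A}
\cA=W\cap W^\ddagger=\{T\in W:\ D^{-1}TD\in W\}.
\end{equation}
Our problem is to decide when $\cA$ is non-commutative.

We shall use the element
\[
K=1+\ii\sX\sP=-\ii q[X,P],
\]
which satisfies $\sX K=QK\sX$, $K\sP=Q\sP K$ and $\theta(K)=K$.

\head{Case A}
Let
\begin{equation}\label{star}
\eta_*(n)=(-1)^{\lfloor n/2\rfloor}Q^{3n/2}.
\end{equation}
For this metric $D$ depends only on the parity of $n$, so $\cA$ contains all of $W^+$. For example, $\sX^2+Q\sP^2$ and $K$ are both $\eta_*(N)$-pseudo-Hermitian, and they do not commute.

\head{Case B}
More generally, suppose that for all sufficiently large $n$
\begin{equation}\label{main}
\eta(n)=C_n\,(-1)^{\lfloor n/2\rfloor}\,Q^{3n/2}\,{\cal R}(Q^{-n}-Q^n),
\end{equation}
where ${\cal R}$ is a real rational function and $C_{n+2}=C_n$ are real constants. We show that $\cA$ is again non-commutative.

First we note the identity
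\begin{equation}\label{ZK}
ZK=Q\sX^2+\sP^2-(1-Q).
\end{equation}
Indeed, the polynomials $\pi_T$ of $K$, $\sX^2$, $\sP^2$ are $-Qz$, $-1$, $Qz^2$. So the coefficients of $S^2$ on the two sides agree, and by reflection so do those of $S^{-2}$. Since $\sX1=\ii$ and $\sP1=1$, both sides annihilate the function $1$, and the remaining coefficients agree too.

Thus $ZK$ and $KZ=\theta(ZK)$ lie in $W^+$. As $KW^+=W^+K$, induction shows that $f(Z)K^m$ and $K^mf(Z)$ lie in $W^+$ for every polynomial $f$ of degree at most $m$.

Choose $f\ne0$ such that $f$, $f{\cal R}$ and $f/{\cal R}$ are polynomials, all vanishing at the finitely many values of $Z$ where (\ref{main}) fails. Let $m$ bound their degrees, and put $L=f(Z)K^m$, $L'=K^mf(Z)$. The parity-dependent factor in $D$ commutes with even operators. Hence for every $U\in W^+$
\[
D^{-1}(LUL')D=(f/{\cal R})(Z)\,K^m\,U\,K^m\,(f{\cal R})(Z)\in W,
\]
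so that $LW^+L'\subset\cA$. If $\cA$ were commutative, cancelling $L$ and $L'$ would give $U(L'L)V=V(L'L)U$ for all $U,V\in W^+$. Taking $V=1$ shows that $L'L$ commutes with $W^+$, and then $UV=VU$. This contradicts $\sX^2K=Q^2K\sX^2$.

\section{The general metric $\eta(N)$}

It turns out that Case B exhausts the possibilities.

\head{Theorem 1}
{\it Two non-commuting polynomials in $X,P$ that are both $\eta(N)$-pseudo-Hermitian exist if and only if $\eta$ has the form {\rm(\ref{main})} for all sufficiently large $n$. In that case $\eta(n)\eta(n+2)<0$ for large $n$. In particular, if $\eta$ is positive, all $\eta(N)$-pseudo-Hermitian polynomials in $X,P$ commute.}

\medskip
{\it Proof.} Sufficiency was shown in Sec.~4. The sign statement holds because ${\cal R}$ has constant sign near $+\infty$. Now assume that $\cA$ is non-commutative. The idea is that any departure from (\ref{main}) forces too many zeros on the polynomials $\pi_T$.

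\head{Step 1: growth}
Conjugation by $D$ preserves each band of a matrix, so $\cA=\cA^+\oplus\cA^-$ with $\cA^\pm=\cA\cap W^\pm$. For even $d$ consider the vector space
\[
V_d=\{\pi_T:\ T\in\cA^+\cap W_d\}.
\]
We claim that
\begin{equation}\label{unb}
\dim V_d\ \ \mbox{is unbounded.}
\end{equation}
Otherwise $\dim(\cA^+\cap W_d)=O(d)$ by Lemma~(a). The same bound holds for $\cA^-$, since multiplication by any one of its nonzero elements embeds it in $\cA^+$. Any two elements of $\cA$ then generate an algebra without zero divisors and of at most linear growth.

By the Small--Warfield theorem \cite{SW}, such a finitely generated algebra is a finite module over its centre. Its ring of fractions is thus a finite-dimensional division algebra over a field of transcendence degree at most one over $\mathbb C$. By Tsen's theorem every such division algebra is commutative. So $\cA$ would be commutative, which proves (\ref{unb}).

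For $T\in\cA^+\cap W_d$ write $T'=D^{-1}TD$. It has the same bands as $T$, so $T'\in W_d$. The product in (\ref{top}) has poles at the $2d$ distinct points
\[
z_l^\pm=\pm\ii Q^{-(d+l)/2},\qquad l=-d,-d+2,\dots,d-2 .
\]
If $\pi_T$ does not vanish at such a point, then $T_d$ has a pole there, and Lemma~(c) gives
\begin{equation}\label{res}
\pi_T(z_l^\pm)\ne0\quad\Longrightarrow\quad (T_l/T_d)(z_l^\pm)=-1 .
\end{equation}
The same implication holds for $T'$.

\head{Step 2: rationality}
Let $\Gamma$ be the set of integers $k$ for which there are rational functions $r_{\pm k}$ with
\[
\frac{D(n\pm k)}{D(n)}=r_{\pm k}(Q^n)\ \ \mbox{for large } n,\qquad r_{-k}(z)=r_k(-1/z).
\]
It is a subgroup of $\mathbb Z$, because $r_{k+l}(z)=r_k(z)r_l(Q^kz)$. If $T\in\cA$ and $T_k\ne0$, then $k\in\Gamma$: take $r_{\pm k}=T'_{\pm k}/T_{\pm k}$ and use Lemma~(b).

Suppose $2\notin\Gamma$. Of any two consecutive even integers, at least one then lies outside $\Gamma$. So for at least $d/2$ of the above values of $l$, we have $T_l=0$ for all $T\in\cA$. By (\ref{res}) the elements of $V_d$ have $d$ common zeros, and $\dim V_d\le1$. This contradicts (\ref{unb}).

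Hence $2\in\Gamma$. The function $r=r_2$ is real, and since $r_{-2}(z)=1/r(Q^{-2}z)$ we have
\begin{equation}\label{r}
r(Q^n)=-Q^{-3}\frac{\eta(n+2)}{\eta(n)}\ \ \mbox{for large }n,\qquad
r(z)\,r\Bigl(-\frac1{Q^2z}\Bigr)=1 .
\end{equation}

\head{Step 3: zeros and poles of $r$}
We use the standard normal form of a rational function with respect to a shift. Extracting factors $[(1-Q^2z/z_0)/(1-z/z_0)]^{\pm1}$, we write
\[
r(z)=\rho(z)\,\frac{R(Q^2z)}{R(z)},
\]
where $\rho$ and $R$ are real rational functions, and all finite nonzero zeros and poles of $\rho$ lie in the annulus $Q^2<|z|\le1$. Then
\[
r_d(z)=\frac{R(Q^dz)}{R(z)}\prod_{j=0}^{d/2-1}\rho(Q^{2j}z),
\]
and no cancellation occurs inside the last product. If $\deg$ denotes the degree of a rational map, it follows that $\deg r_d\ge\frac d2\deg\rho-2\deg R$.

Write $r_d=g_1/g_2$ in lowest terms. From $\pi_{T'}=r_d\pi_T$ we get $\pi_T=g_2h$ and $\pi_{T'}=g_1h$, with a polynomial $h$ of degree at most $d-\deg r_d$. If $\deg\rho\ge2$, this bounds $\dim V_d$. Hence $\deg\rho\le1$.

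The second relation in (\ref{r}) becomes
\begin{equation}\label{F}
\rho(z)\,\rho\Bigl(-\frac1{Q^2z}\Bigr)=\frac{F(z)}{F(Q^2z)},\qquad F(z)=\frac{R(z)}{R(-1/z)} .
\end{equation}
The r.h.s.\ has a finite positive limit at $z=0$. It also has equally many zeros and poles on each progression $z_0Q^{2\mathbb Z}$.

Suppose $\deg\rho=1$. If $\rho=cz^{\pm1}$, the l.h.s.\ of (\ref{F}) is a negative constant. If exactly one of the zero and the pole of $\rho$ lies in $\{0,\infty\}$, the l.h.s.\ tends to $0$ or $\infty$. There remains $\rho=c(z-z_1)/(z-z_2)$, with distinct real $z_1,z_2$ in the annulus. The progression of $z_1$ does not contain $z_2$, so it must contain the other pole $-1/(Q^2z_2)$. Then $z_1z_2<0$, and the l.h.s.\ tends to $c^2z_1/z_2<0$. All three cases are impossible.

So $\rho$ is a constant. Then (\ref{F}) forces $F=cz^e$ with $c$ real and $\rho^2=Q^{-2e}$. From $F(z)F(-1/z)=1$ we get $c^2(-1)^e=1$, so $e$ is even and $c=\pm1$. Replacing $R$ by $z^{-e/2}R$, we arrive at
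\begin{equation}\label{signs}
r(z)=\epsilon\,\frac{R(Q^2z)}{R(z)},\qquad R(-1/z)=\epsilon'R(z),\qquad \epsilon,\epsilon'\in\{1,-1\}.
\end{equation}

\head{Step 4: the two signs}
Now $r_k(z)=\epsilon^{k/2}R(Q^kz)/R(z)$ for all even $k$. Discard the points $z=z_l^\pm$ for which $z$ or $Q^dz$ is a zero or pole of $R$. There are at most $4\deg R$ of them. At each remaining point $r_d$ is finite and nonzero. Moreover $Q^lz=-1/(Q^dz)$, so that
\[
(r_l/r_d)(z_l^\pm)=\epsilon^{(d-l)/2}\epsilon' .
\]
If $\pi_T\ne0$ at this point, then also $\pi_{T'}\ne0$ there. Applying (\ref{res}) to both $T$ and $T'$ gives $\epsilon^{(d-l)/2}\epsilon'=1$.

Unless $\epsilon=\epsilon'=1$, this equality fails for at least half of the values of $l$. The elements of $V_d$ then have at least $d-4\deg R$ common zeros, contrary to (\ref{unb}). Therefore $\epsilon=\epsilon'=1$. Being invariant under $z\to-1/z$, the function $R$ is a real rational function of $Z$. Now (\ref{r}) and (\ref{signs}) give (\ref{main}). \hfill$\square$

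\head{Remark 2}
The only $\eta_X(N)$-pseudo-Hermitian elements of $W$ are the real polynomials in $X$. Indeed, such a $T$ commutes with $X$ by Theorem~1. The vectors $X^j|0\rangle$ span all the $|n\rangle$, so $T|0\rangle=f(X)|0\rangle$ for some polynomial $f$. Hence $T=f(X)$, and $T^\ddagger=T$ makes $f$ real. The same holds for $\eta_P$ and $P$.

\section{$\eta(N)$-pseudo-Hermiticity of quadratic Hamiltonians}

Every combination of $X^2$, $P^2$, $XP$, $PX$ and $1$, which is the deformed analog of the Swanson Hamiltonian \cite{Swanson}, can be written as
\begin{equation}\label{H}
H=\alpha\sX^2+\beta\sP^2+\gamma K+\delta,\qquad \alpha,\beta,\gamma,\delta\in\mathbb C .
\end{equation}
Put $\tau(y)=\alpha-\gamma y-\beta y^2/Q$. By (\ref{ratio}) the only matrix elements of $H$ are
\begin{align}
H_{n+2,n}&=\tau(Q^{-n-1})\,\sX_{n+2,n+1}\sX_{n+1,n},\nonumber\\
H_{n,n+2}&=\tau(-Q^{n+1})\,\sX_{n,n+1}\sX_{n+1,n+2},\label{Hel}\\
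H_{n,n}&=\delta+(\alpha+\beta/Q)\,s_n+\gamma\,v_n,\nonumber
\end{align}
where $s_n=u_n+u_{n+1}$ and $v_n=1-Q^{-n-1}u_{n+1}+Q^{n-1}u_n$. With $Z_n=Q^{-n}-Q^n$ and $\kappa=Q+Q^{-1}$, Eq.~(\ref{u}) yields
\begin{equation}\label{sv}
s_n=\frac{(1+Q)Z_n+(1-Q)\kappa}{Z_n^2+\kappa^2},\qquad
v_n=\frac{(1+Q)\kappa-(1-Q)Z_n}{Z_n^2+\kappa^2}.
\end{equation}

\head{Theorem 2}
{\it The operator {\rm(\ref{H})} is $\eta(N)$-pseudo-Hermitian for some metric if and only if

{\rm(i)} $\gamma$, $\delta$, $Q\alpha+\beta$ and $\alpha\beta$ are real, and

{\rm(ii)} for no integer $m\ge1$ does exactly one of $\tau(Q^{-m})$, $\tau(-Q^m)$ vanish.

\noindent Its metrics are then the real nonvanishing solutions of}
\begin{equation}\label{rec}
\overline{\tau(-Q^{n+1})}\;\eta(n+2)=Q^{2n+5}\,\tau(Q^{-n-1})\,\eta(n).
\end{equation}

{\it Proof.} Condition (\ref{def}) says that the matrix $H\eta(N)$ is Hermitian. By (\ref{sv}) the real sequences $1,s_n,v_n$ are linearly independent. So the diagonal is real exactly when $\gamma$, $\delta$ and $Q\alpha+\beta$ are real. Off the diagonal the condition is (\ref{rec}). It has a real nonvanishing solution exactly when (ii) holds and all products $\tau(Q^{-m})\tau(-Q^m)$ are real. Finally, for real $\gamma$, $Q\alpha+\beta$ and $y$,
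\[
{\rm Im}\,\bigl[\tau(1/y)\,\tau(-y)\bigr]=-Q^{-1}(y+1/y)^2\,{\rm Im}(\alpha\beta).
\]
This gives the last condition in (i). \hfill$\square$

\medskip
Let us list some particular cases.

(a) For $H=X^2$ and $H=P^2$, Eq.~(\ref{rec}) is solved by $\eta_X$ and $\eta_P$ respectively.

(b) If $\alpha,\beta$ are not both real, (i) forces $\beta=Q\bar\alpha$. Then $\eta_*$ solves (\ref{rec}).

(c) For real coefficients with $Q\gamma^2+4\alpha\beta<0$, the polynomial $\tau$ has no real zero, and a positive metric exists.

(d) For real coefficients with $\alpha\beta>0$, the ratio $\eta(n+2)/\eta(n)$ tends to $-Q^2\beta/\alpha<0$. Every metric is then indefinite.

(e) The operator $\frac12(X^2+P^2)$ is $\eta(N)$-pseudo-Hermitian with
\begin{equation}\label{osc}
\eta(2k+\nu)=(-Q^2)^k\,\frac{(Q^{2\nu+3};Q^4)_k}{(Q^{2\nu+1};Q^4)_k},\qquad \nu=0,1,
\end{equation}
where $(a;t)_k=\prod_{j=0}^{k-1}(1-at^j)$. So the statement in \cite{GK2,GK4} that it is not pseudo-Hermitian is true for positive $\eta(N)$, but fails once indefinite metrics are admitted.

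\section{Spectra of the quadratic Hamiltonians}

A metric defines the Hilbert space $\mathfrak H_\eta$ with $\|\psi\|^2=\sum_n|\langle n|\psi\rangle|^2/|\eta(n)|$. For positive $\eta$ this is the usual state space of pseudo-Hermitian quantum mechanics. For indefinite $\eta$ it is the Krein space of the form $\langle\psi|\eta^{-1}|\psi'\rangle$.

Let $\omega^2=-\alpha\beta$, let $\Sigma$ be the segment joining $-2\omega$ and $2\omega$, and let $\lambda_\pm$ be the roots of
\begin{equation}\label{lam}
\lambda^2-Q\gamma\lambda-Q\alpha\beta=0 .
\end{equation}

\head{Theorem 3}
{\it Let the operator {\rm(\ref{H})} be $\eta(N)$-pseudo-Hermitian. Then it is bounded in $\mathfrak H_\eta$, with essential spectrum $\delta+\Sigma$. The rest of its spectrum consists of the eigenvalues
\begin{equation}\label{E}
E=\delta+\lambda-\frac{\alpha\beta}{\lambda},
\end{equation}
where $\lambda$ runs over those of the numbers
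\[
\lambda_+Q^j,\quad \lambda_-Q^j,\quad \alpha Q^{2j+1},\quad \beta Q^{2j}\qquad(j=0,1,2,\dots)
\]
for which $|\lambda|^2>|\alpha\beta|$.}

\medskip
We need two facts on the monic Askey--Wilson polynomials with base $t\in(0,1)$ and parameters $a_1,\dots,a_4$, real or in conjugate pairs, $|a_i|<1$. Let $\sigma_j$ be the elementary symmetric functions of the $a_i$. First \cite{AW}, $p_{k+1}(x)=(x-B_k)p_k(x)-U_{k-1}p_{k-1}(x)$, where $p_0=1$, $p_{-1}=0$ and
\begin{align*}
B_k&=t^{k-1}\,\frac{(1+\sigma_4t^{2k-1})(t\sigma_1+\sigma_3)-t^{k-1}(1+t)(\sigma_1\sigma_4+t\sigma_3)}{(1-\sigma_4t^{2k-2})(1-\sigma_4t^{2k})},\\
U_k&=\frac{(1-t^{k+1})(1-\sigma_4t^{k-1})\prod_{i<j}(1-a_ia_jt^k)}{(1-\sigma_4t^{2k-1})(1-\sigma_4t^{2k})^2(1-\sigma_4t^{2k+1})}.
\end{align*}
Second \cite{IW}, for $0<|w|<1$,
\begin{equation}\label{asym}
\lim_{k\to\infty}w^kp_k(w+w^{-1})=\frac{\prod_{i=1}^4(a_iw;t)_\infty}{(w^2;t)_\infty}.
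\end{equation}

{\it Proof of Theorem 3.} We may take $\delta=0$. The tool is the perturbation determinant of a Jacobi matrix, see \cite{KS,Simon}.

\head{Step 1: the determinant}
In the orthonormal basis $|\eta(n)|^{1/2}|n\rangle$, opposite matrix elements of $H$ have equal moduli. Hence, on the sector $n=2k+\nu$ with $\nu=0$ or $1$, a diagonal unitary turns $H$ into a complex symmetric tridiagonal matrix $J$. Its diagonal entries are $H_{n,n}=O(Q^n)$. Its off-diagonal entries are arbitrarily chosen square roots of
\[
b_n=\tau(Q^{-n-1})\,\tau(-Q^{n+1})\,u_{n+1}u_{n+2}=\omega^2+O(Q^n).
\]
We take the root nearest to $\omega$, so that $|\sqrt{b_n}-\omega|^2\le|b_n-\omega^2|$. This prescription defines $J$ for all complex $\alpha,\beta,\gamma$.

Let $J^0$ have zero diagonal and off-diagonal entries $\omega$. It is normal, with spectrum $\Sigma$. The difference $J-J^0$ is of trace class, with trace norm locally bounded in $\alpha,\beta,\gamma$. So $J$ is bounded, with essential spectrum $\Sigma$. Every $E\notin\Sigma$ is uniquely $\lambda+\omega^2/\lambda$ with $|\lambda|>|\omega|$. It belongs to the spectrum of $J$, and is then an eigenvalue, exactly when
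\[
{\cal D}_\nu=\det\bigl[1-(E-J^0)^{-1}(J-J^0)\bigr]
\]
vanishes.

Let $J_k$ and $J^0_k$ be the $k\times k$ truncations. The $J^0_k$ are normal with spectra in $\Sigma$, so their resolvents are bounded by $1/{\rm dist}(E,\Sigma)$ and converge strongly. By continuity of the determinant in the trace norm,
\begin{equation}\label{lim}
{\cal D}_\nu=\lim_{k\to\infty}\frac{\det(E-J_k)}{\det(E-J_k^0)},\qquad
\det(E-J^0_k)=\lambda^k\,\frac{1-w^{2k+2}}{1-w^2},
\end{equation}
where $w=\omega/\lambda$. These ratios involve only $H_{n,n}$, $b_n$, $\omega^2$ and $\lambda$. They are thus holomorphic, and locally uniformly bounded, on the connected domain
\[
\Omega=\{(\alpha,\beta,\gamma,\lambda)\in\mathbb C^4:\ |\lambda|^2>|\alpha\beta|\}.
\]
So ${\cal D}_\nu$ is holomorphic on $\Omega$.

\head{Step 2: its evaluation}
Take $(\alpha,\beta,\gamma)$ real and near $(1,-Q,0)$. Put
\[
t=Q^2,\qquad (a_1,a_2,a_3,a_4)=\omega^{-1}\bigl(Q^\nu\lambda_+,\ Q^\nu\lambda_-,\ \beta,\ Q\alpha\bigr).
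\]
Then $a_2=\bar a_1$, the parameters $a_3,a_4$ are real, and all $|a_i|<1$. Also $a_1a_2=Q^{1+2\nu}$ and $a_3a_4=-Q$. With $n=2k+\nu$ and $z=Q^n$, Eqs.~(\ref{lam}) and (\ref{u}) give
\begin{align*}
\tau(-Qz)&=\alpha\,(1-a_1a_3t^k)(1-a_2a_3t^k),\\
\tau\bigl(1/(Qz)\bigr)&=-\beta Q^{-3}z^{-2}(1-a_1a_4t^k)(1-a_2a_4t^k),\\
u_{n+1}u_{n+2}&=\frac{Q^3z^2(1-Qz)(1-Q^2z)(1+z)(1+Qz)}{(1+z^2)(1+Q^2z^2)^2(1+Q^4z^2)} .
\end{align*}
Since $\sigma_4t^{2k}=-Q^2z^2$, their product is $b_n=\omega^2U_k$. Furthermore,
\begin{align*}
\omega\,(t\sigma_1+\sigma_3)&=Q^{2+\nu}\bigl[(1+Q)(\alpha+\beta/Q)-(1-Q)\gamma\bigr],\\
\omega\,(\sigma_1\sigma_4+t\sigma_3)&=-Q^{3+2\nu}\bigl[(1-Q)(\alpha+\beta/Q)+(1+Q)\gamma\bigr],
\end{align*}
and comparison with (\ref{sv}) gives $H_{n,n}=\omega B_k$.

Thus $\det(E-J_k)=\omega^kp_k(E/\omega)$. From (\ref{asym}) and (\ref{lim}) we obtain
\begin{equation}\label{det}
{\cal D}_\nu=\frac{(Q^\nu\lambda_+/\lambda;t)_\infty\,(Q^\nu\lambda_-/\lambda;t)_\infty\,(\beta/\lambda;t)_\infty\,(Q\alpha/\lambda;t)_\infty}{(-Q^2\alpha\beta/\lambda^2;t)_\infty}.
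\end{equation}
The r.h.s.\ is symmetric in $\lambda_\pm$, and its denominator has no zero in $\Omega$, so it is holomorphic there. The two sides agree for an open set of real $(\alpha,\beta,\gamma)$ and all admissible $\lambda$. Hence they agree on all of $\Omega$, including the points with $\alpha\beta=0$. The zeros of (\ref{det}) for $\nu=0,1$ are the values of $\lambda$ listed in the theorem. \hfill$\square$

\head{Remark 3}
For $X^2$ and $P^2$ the segment shrinks to $0$. Both $X$ and $P$ anticommute with $(-1)^N$. So in $\mathfrak H_{\eta_X}$ and $\mathfrak H_{\eta_P}$ their nonzero spectral points are $\pm Q^{j+1/2}/\sqrt{p-q}$ and $\pm Q^j/\sqrt{p-q}$ respectively. These two special cases can also be read off from the big $q$-Jacobi description in \cite{TVZ}.

\head{Remark 4}
For $\frac12(X^2+P^2)$ we have $\alpha=\beta=1/(2p-2q)$, $\gamma=\delta=0$ and $|\lambda_\pm|=\sqrt Q\,\alpha$. No $\lambda$ is admissible. With the metric (\ref{osc}) the spectrum is therefore the imaginary segment with endpoints $\pm\ii/(p-q)$, however small the deformation.

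\section{The two-sided (three-parameter) deformed HA}

Consider now the relation \cite{GK1}
\begin{equation}\label{two}
pXP-qPX=\ii(1+\mu{\cal H}).
\end{equation}
There are two natural choices of ${\cal H}$.

\head{Case A}
Let ${\cal H}=\frac12(a^+a^-+a^-a^+)$, as in \cite{GK1,GK2}. Then (\ref{XP}) is retained and only $\phi$ changes. The function $\phi$ cancels from (\ref{rec}). So whenever $\phi(n)>0$ for $n\ge1$, every Hamiltonian (\ref{H}) with real coefficients obeying (ii) is pseudo-Hermitian, with the same metric as at $\mu=0$.

\head{Case B}
Let ${\cal H}=\frac12(X^2+P^2)$, so that (\ref{two}) closes on $X,P$. At $p=q=1$ this is Kempf's relation \cite{Kempf}. We take constants $p,q>0$ and real $\mu$ with $0<\mu^2<4pq$. Generic quadratic relations are known to reduce to $q$-commutators by a linear substitution, see \cite{TVZ} and references therein. Here we put
\[
\Delta=\sqrt{(p-q)^2+\mu^2},\qquad \cos2\chi=\frac{p-q}\Delta,\qquad \sin2\chi=\frac\mu\Delta,
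\]
\[
X=X'\cos\chi+\ii P'\sin\chi,\qquad P=\ii X'\sin\chi+P'\cos\chi .
\]
Then $[X,P]=[X',P']$, and
\begin{align*}
\{X,P\}&=\{X',P'\}\cos2\chi+\ii(X'^2+P'^2)\sin2\chi,\\
X^2+P^2&=(X'^2+P'^2)\cos2\chi+\ii\{X',P'\}\sin2\chi .
\end{align*}
Consequently (\ref{two}) is equivalent to
\[
p'X'P'-q'P'X'=\ii,\qquad p'=\tfrac12(p+q+\Delta),\quad q'=\tfrac12(p+q-\Delta)>0 .
\]
Realizing $X',P'$ by (\ref{XP}) with $Q'=q'/p'$, we get an oscillator realization of (\ref{two}) with constant $\mu$. The polynomials in $X,P$ are the polynomials in $X',P'$. So {\it Theorem~1 holds in this realization, with $Q$ replaced by $Q'$}.

In terms of the primed operators,
\[
2\Delta^2{\cal H}=(p-q)(\sX'^2+\sP'^2)+\frac{\mu(p+q)}{q'}\,K'-2\mu .
\]
For this operator the root of (\ref{lam}) with larger modulus is
\[
\Lambda={\rm sgn}(\mu)\,\frac{|\mu|(p+q)+2\Delta\sqrt{pq}}{p+q+\Delta}.
\]
If $p\ne q$, the zeros of $\tau$ are $\lambda_\pm/(q-p)$, and their product is $-Q'$. If $p=q$, its only zero is $0$. Hence, by Theorem~2, ${\cal H}$ is $\eta(N)$-pseudo-Hermitian whenever $\Lambda Q'^{\,j}\ne q-p$ for all $j\ge0$.

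The other root has modulus at most $\sqrt{Q'}\,|p-q|$, and $\alpha=\beta=p-q$. So only $\Lambda$ contributes in Theorem~3. The spectrum of ${\cal H}$ consists of the segment with endpoints $\Delta^{-2}[-\mu\pm\ii(p-q)]$ and of the real levels
\begin{equation}\label{levels}
E_j=\frac1{2\Delta^2}\Bigl[\Lambda Q'^{\,j}-\frac{(p-q)^2}{\Lambda Q'^{\,j}}-2\mu\Bigr],\qquad j\ge0,\quad |\Lambda|Q'^{\,j}>|p-q| .
\end{equation}
By (\ref{lam}), $|\Lambda|-Q'(p-q)^2/|\Lambda|=|\mu|(p+q)/p'$. So $|\Lambda|>|p-q|$ is equivalent to $|\mu|(p+q)>\Delta|p-q|$. Isolated levels therefore exist exactly when
\[
|\mu|>\frac{(p-q)^2}{2\sqrt{pq}},
\]
and their number is finite unless $p=q$. For $p=q=1$ and $\mu\to0^-$, Eq.~(\ref{levels}) gives $E_j\to j+\frac12$, the spectrum of the usual oscillator.

\section*{Discussion}

The mismatch of $\eta_X$ and $\eta_P$ found in \cite{GK2} is the simplest instance of a general obstruction. In the realization (\ref{XP}), no two non-commuting polynomials in $X,P$ share a positive metric $\eta(N)$, whatever their degrees. Indefinite common metrics do exist. All of them come from the signed geometric mean $\eta_*$ of $\eta_X$ and $\eta_P$, through the modifications allowed in (\ref{main}).

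Taken one at a time, the quadratic Hamiltonians are exactly solvable. The base $Q^2$ in their solution has a precedent in degenerate Sklyanin algebras, where the Askey--Wilson difference operator is quadratic in the generators \cite{GZ,GTVZ}. In our case it is the recurrence operator that arises, on each parity sector.

Three limitations should be kept in mind. Theorem~1 concerns the realizations described above and metrics that are functions of $N$. The spectra in Theorem~3 refer to $\mathfrak H_\eta$, and other completions may give other spectra. Finally, Theorems~1 and~3 are not claimed for Case~A of Sec.~8, nor for the dressed Hamiltonians of \cite{GK2,GK4}, whose definition involves $N$ explicitly.

\end{document}
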